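# Harmonic measure of stable processes beyond the ball: unions of intervals, annuli and Painlevé VI

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the harmonic measure of a finite union of intervals for every strictly stable process with two-sided jumps. We also compute that of annuli, spherical shells and pairs of balls for the isotropic stable process in $\mathbb R^d$. For $n$ intervals the answer is given by a Fuchsian system of rank $n$ with explicit monodromy. For two intervals or two spheres it is given by an explicit solution of Painlevé VI. This solves the condenser problem posed by Profeta and Simon. The Riesz capacities of a shell and of a spherical condenser, and in particular the capacitance of a flat ring, are ratios of two Painlevé VI tau functions. Outside a short list of parameters, the Painlevé functions involved are not classical.

## 1. Introduction and results

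Let $X$ be a stable process of index $\alpha\in(0,2)$. For an open set $D$, let $T_D$ be the exit time, $G_D$ the Green function, and $H_D(x,y)$ the density of $\mathbb P_x[X_{T_D}\in dy,\ T_D<\infty]$.

On the line, $X$ is strictly stable with jumps of both signs, and its characteristic exponent has modulus $|\cdot|^\alpha$. Put $p=\alpha\,\mathbb P_0[X_1>0]$ and $q=\alpha-p$. Both lie in $(0,1)$. With $w(x)=|x-a|^q|x-b|^p$,

$$
H_{(a,b)}(x,y)=\frac{w(x)}{\pi\, w(y)\,|y-x|}\times\begin{cases}\sin\pi p,&y>b,\\ \sin \pi q,&y<a,\end{cases}
\qquad \mathbb E_xT_{(a,b)}=\frac{w(x)}{\Gamma(1+\alpha)}. \tag{1}
$$

For a half-line, the formula for $H$ holds with one factor of $w$ omitted.

### 1.1 Previous results

The isotropic problem for a ball and its exterior was solved by Riesz [Ri] and by Blumenthal, Getoor and Ray [BGR]. The exit law in (1) is due to Rogozin [Ro]. Kyprianou, Pardo and Watson [KPW] treated the complement of an interval. Profeta and Simon [PS] unified the one-dimensional results and gave the Green functions. In Remark 6(a) they ask for an explicit formula for the probability of hitting a subinterval of $(-1,1)$ before leaving $(-1,1)$.

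For two intervals or two spheres, the available answers are iterative. They include the balayage series of Chung and Getoor [CG] and the infinite linear systems for two-sided exit of meromorphic Lévy processes [KKP]. Fourati [F] gave a Riemann–Hilbert formulation of general two-sided exit. The explicit equilibrium measures in the recent papers [IR, Z] concern finite sets and one interval. For the flat ring in electrostatics there are classical expansions [C, LL], but [GM] notes that no explicit exact formula for its capacitance is available.

To my knowledge, Theorems 1–4 are new.

### 1.2 Finite unions of intervals

Let $D=D_1\cup\dots\cup D_n$, where $D_j=(a_j,b_j)$ and $a_1<b_1<a_2<\dots<b_n$. Write

$$z_{2j-1}=a_j,\quad z_{2j}=b_j,\quad \theta_{2j-1}=q,\quad\theta_{2j}=p.$$

*Gap $m$*, for $0\le m\le n$, is the component of $\mathbb R\setminus\overline D$ with $m$ intervals to its left. Let $\mathbf e_j$ be the standard column vectors, and let $c_m$ be the row vector with entries

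$$(c_m)_l=\sin\pi p\quad(l\le m),\qquad (c_m)_l=-e^{\mathrm i\pi\alpha}\sin\pi q\quad(l>m).$$

Let $c_l^\circ$ be $c_l$ with its $l$-th entry replaced by $0$. Put

$$
M_{2j-1}=I-2\mathrm i e^{-\mathrm i\pi p}\,\mathbf e_jc_{j-1},\qquad M_{2j}=I+2\mathrm i e^{\mathrm i\pi p}\,\mathbf e_jc_j. \tag{2}
$$

Throughout, powers are principal, and values on the real axis are limits from the upper half-plane.

**Theorem 1.**

**(a)** There is exactly one $n\times n$ system

$$
\Psi'(z)=\sum_{k=1}^{2n}\frac{A_k}{z-z_k}\,\Psi(z) \tag{3}
$$

with $\operatorname{rank}A_k=1$, $\operatorname{tr}A_k=\theta_k$ and $\sum A_k=\alpha I$, whose solution $\Psi\sim z^\alpha I$ in the upper half-plane becomes $\Psi M_k$ after a small counterclockwise turn around $z_k$.

**(b)** For $x\in D_j$ and $y$ in gap $m$,

$$
H_D(x,y)=\frac{e^{-\mathrm i\pi p}}{\pi(y-x)}\;c_m\Psi(y)^{-1}\Psi(x)\mathbf e_j. \tag{4}
$$

**(c)** For $y\in D_l$, let $R(x,y)$ be the right side of (4) with $c_l^\circ$ in place of $c_m$. Then

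$$G_D(x,y)=G_{D_l}(x,y)+\int_{D_l}R(x,v)\,G_{D_l}(v,y)\,dv,$$

where $G_{D_l}$ is explicit [PS, Theorem B]. Starting from $x\in D_j$, the mean time spent in $D_l$ before $T_D$ is $e^{-\mathrm i\pi p}\Psi_{lj}(x)/\Gamma(1+\alpha)$.

**(d)** As functions of the endpoints, the $A_k$ solve the Schlesinger equations

$$
\partial_{z_k}A_l=\frac{[A_k,A_l]}{z_k-z_l}\qquad(k\neq l). \tag{5}
$$

**(e)** Let $E$ be a finite union of disjoint nondegenerate compact intervals, with $0$ in its interior. Put $D'=\{-1/x:x\notin E\}\cup\{0\}$. Let $h(x)=|x|^{\alpha-1}\sin\pi q$ for $x>0$ and $h(x)=|x|^{\alpha-1}\sin \pi p$ for $x<0$. Then

$$
H_{\mathbb R\setminus E}(x,y)=\frac{h(x)}{y^2h(y)}\Big(H_{D'}(-1/x,-1/y)-\varpi(x)H_{D'}(0,-1/y)\Big).
$$

Here $\varpi=0$ if $\alpha\le1$. If $\alpha>1$, then $\varpi(x)$ is the number that makes the total mass $1$.

### 1.3 Two intervals or two spheres

Call $(\nu,\beta,\gamma)$ *admissible* if $\beta,\gamma\notin\mathbb Z$, if $\nu$, $\beta$, $\gamma$ and $\delta:=\nu+\beta-\gamma$ all exceed $-1$, and if $\sigma:=1+\nu+\beta>0$. Put

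$$
\lambda=\frac{\sin\pi\beta\,\sin\pi\gamma}{\pi^2},\quad
U_i=\frac{\Gamma(1+\gamma+i)\Gamma(1+\nu+i)}{i!\,\Gamma(\sigma+i)},\quad
V_j=\frac{\Gamma(1+\beta+j)\Gamma(1+\delta+j)}{j!\,\Gamma(\sigma+j)}.
$$

For $0<t<1$ define

$$
\tau_{\nu,\beta,\gamma}(t)=\sum_{|\mathcal I|=|\mathcal J|}(-\lambda t^\sigma)^{|\mathcal I|}\prod_{i\in\mathcal I}U_it^i\prod_{j\in\mathcal J}V_jt^j
\left(\frac{\prod_{i<i'}(i'-i)\prod_{j<j'}(j'-j)}{\prod_{i,j}(i+j+\sigma)}\right)^{2}. \tag{6}
$$

The sum is over finite sets $\mathcal I,\mathcal J\subset\{0,1,2,\dots\}$, with $i,i'\in\mathcal I$ and $j,j'\in\mathcal J$. The empty pair contributes $1$. Where $\tau\ne0$, put

$$\zeta=t(t-1)\frac d{dt}\log\big(t^{\nu\beta/2}(1-t)^{-\beta\gamma/2}\tau\big).$$

Let $\mathcal G$ be the symmetric $3\times3$ matrix with diagonal $(\nu^2/2,\beta^2/2,\gamma^2/2)$ and

$$
\mathcal G_{12}=t\zeta'-\zeta,\qquad \mathcal G_{23}=\zeta+(1-t)\zeta',\qquad \mathcal G_{13}=\tfrac14(\delta^2-\nu^2-\beta^2-\gamma^2)-\zeta'.
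$$

Choose traceless $2\times2$ matrices $B_1,B_2,B_3$ with

$$
\operatorname{tr}B_kB_l=\mathcal G_{kl},\qquad \operatorname{tr}B_1[B_2,B_3]=t(1-t)\zeta''. \tag{7}
$$

Let $\Phi$ be a fundamental solution in the upper half-plane of

$$
\Phi'=\Big(\frac{B_1}z+\frac{B_2}{z-t}+\frac{B_3}{z-1}\Big)\Phi, \tag{8}
$$

and let $\Lambda(z)=z^{-\nu/2}(z-t)^{\beta/2}(z-1)^{\gamma/2}$. For $x\in(0,t)\cup(1,\infty)$ and $y\in(t,1)$ define

$$
\mathcal H_{\nu,\beta,\gamma}(t;x,y)=\frac1{\pi(y-x)}\operatorname{Im}\Big[\frac{\Lambda(x)}{\Lambda(y)}\operatorname{tr}\big(\Phi(x)\Phi(y)^{-1}\big)\Big]. \tag{9}
$$

**Theorem 2.**

**(a)** The series (6) converges absolutely. Where $\tau\neq0$, matrices satisfying (7) exist, (9) does not depend on their choice, and $\zeta$ solves the sigma form of Painlevé VI:

$$\big(t(1-t)\zeta''\big)^2=-2\det\mathcal G .$$

For the parameters in (b) and (c), $\tau>0$ on $(0,1)$.

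**(b) The condenser problem.** Let $-1<a<b<1$, and put

$$\chi(x)=\frac{(1+x)(1-b)}{(1-x)(1+b)},\qquad \omega(x)=(1+x)^q(1-x)^{p-1}.$$

For $x\in(-1,a)\cup(b,1)$,

$$
\mathbb P_x\big[X\text{ hits }[a,b]\text{ before }T_{(-1,1)}\big]=\int_a^b\frac{\omega(x)}{\omega(y)}\,\mathcal H_{q,p,q}\big(\chi(a);\chi(x),\chi(y)\big)\,\chi'(y)\,dy .
$$

The integrand is the density of the hitting position.

**(c) Shells and annuli.** Let $X$ be isotropic in $\mathbb R^d$ with $d\ge2$. Let $s=\alpha/2$ and $\mathcal A=\{r<|\xi|<1\}$ with $0<r<1$. Let $Z_\ell$ be the reproducing kernel of the spherical harmonics of degree $\ell$, for normalised surface measure. Put

$$
\Pi_\beta(\xi,\eta)=\frac{\Gamma(d/2)}{\pi^{d/2}}\sum_{\ell\ge0}\frac{|\xi|^\ell}{|\eta|^{\ell+d-2}}\,\mathcal H_{\ell+d/2-1,\beta,\beta}\big(r^2;|\xi|^2,|\eta|^2\big)\,Z_\ell\Big(\frac\xi{|\xi|},\frac\eta{|\eta|}\Big).
$$

Then for $\xi\notin\overline{\mathcal A}\cup\{0\}$ and $\eta\in\mathcal A$,

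$$
H_{\mathbb R^d\setminus\overline{\mathcal A}}(\xi,\eta)=\Pi_s(\xi,\eta),\qquad H_{\mathcal A}(\eta,\xi)=-\Pi_{-s}(\xi,\eta).
$$

A Möbius map $\varphi$ makes any two disjoint spheres concentric, and Kelvin's transformation [BZ] gives

$$H_D(\xi,\eta)=|\varphi'(\xi)|^{(d-\alpha)/2}\,|\varphi'(\eta)|^{(d+\alpha)/2}\,H_{\varphi D}(\varphi\xi,\varphi\eta).$$

So (c) also covers two balls with disjoint closures, eccentric annuli, and their exteriors.

Let $\mathbb B_r$ be the closed ball of radius $r$ centred at $0$, and let $\operatorname{Cap}$ be the capacity for the potential kernel of $X$. The condenser capacity $\operatorname{Cap}(\mathbb B_r;\mathbb B_1)$ is the mass of the measure on $\mathbb B_r$ whose Green potential in the unit ball equals $1$ on $\mathbb B_r$.

**Theorem 3.** In the setting of Theorem 2(c),

$$
\frac{\operatorname{Cap}\overline{\mathcal A}}{\operatorname{Cap}\mathbb B_1}=\frac{\tau_{d/2,\,s-1,\,s-1}(r^2)}{\tau_{d/2-1,\,s,\,s}(r^2)},\qquad
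\frac{\operatorname{Cap}(\mathbb B_r;\mathbb B_1)}{\operatorname{Cap}\mathbb B_r}=\frac{\tau_{d/2,\,1-s,\,1-s}(r^2)}{\tau_{d/2-1,\,-s,\,-s}(r^2)}.
$$

For $d=2$ and $\alpha=1$, the first ratio is the Newtonian capacitance of a flat ring in $\mathbb R^3$ divided by that of the disc. Here $\sigma=3/2$ and $\lambda=\pi^{-2}$. The coefficients $U_i=V_i$ equal $(2i+2)/(2i+1)$ in the numerator and $1$ in the denominator. Expanding recovers the classical series

$$1-\frac{4r^3}{3\pi^2}-\frac{8r^5}{15\pi^2}-\frac{16r^6}{27\pi^4}-\frac{92r^7}{315\pi^2}-\cdots .$$

**Theorem 4.** Let $(\nu,\beta,\gamma)$ be admissible with $\sigma\notin\mathbb Z$, and suppose that $2\sigma\notin\mathbb Z$ or $\beta=\gamma$. Then $\zeta$ is not algebraic, the monodromy of (8) is irreducible, and no local monodromy is scalar.

A solution of Painlevé VI that is classical in Umemura's sense is algebraic or of Riccati type [W]. Riccati solutions have reducible monodromy or a scalar local monodromy [IIS]. Hence the solutions in Theorem 2 are non-classical in the following cases:

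- in (b), whenever $\alpha\notin\{\frac12,1,\frac32\}$, and for every symmetric process with $\alpha\ne1$;
- in (c), unless $\alpha=1$ and $d$ is odd.

### 1.4 Method

We follow the process from one component to another, in the spirit of [Ro, CG]. By (1), the transition kernel of this walk is integrable in the sense of Its, Izergin, Korepin and Slavnov [IIKS]. The passage from integrable kernels to isomonodromy is modelled on [TW, HI, BD]; see [BKT] for Hilbert transforms on several intervals. Series of the type (6), and the determinant form of Painlevé VI, appear in [GIL, GL]. Our parameters violate the genericity conditions of [GL, Theorem A], and we prove what we need directly.

## 2. The walk between intervals

Keep $D$ as in §1.2, but allow arbitrary exponents

$$\theta_{2j-1}=q_j>-1,\qquad \theta_{2j}=p_j>-1,\qquad p_j+q_j=\mu\ \text{ for all }j.$$

Negative exponents will be needed for the annulus. In the entry $(c_m)_l$, replace $p,q,\alpha$ by $p_l,q_l,\mu$. In (2) and (4), replace $p$ by $p_j$.

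Let $W_j(z)=(z-a_j)^{q_j}(z-b_j)^{p_j}$, $W=\operatorname{diag}(W_j)$, and $w_j=|W_j|$ on $\mathbb R$. Define a column vector $f$ and a row vector $g$ by

$$
f_j=w_j\mathbf 1_{D_j},\qquad g_j=\frac{\sin(\pi p_j)\mathbf 1_{(b_j,\infty)}-\sin(\pi q_j)\mathbf 1_{(-\infty,a_j)}}{\pi w_j}.
$$

Then

$$
f=e^{-\mathrm i\pi p_j}W\mathbf e_j\ \text{ on }D_j,\qquad \pi gW=c_m\ \text{ on gap }m,\qquad \pi gW=c_l^\circ\ \text{ on }D_l. \tag{10}
$$

For $x\in D$ put

$$k(x,y)=\frac{g(y)f(x)}{y-x}.$$

This is zero when $x$ and $y$ lie in the same component. Let $K$ be the operator with kernel $k$ on the space $\mathcal B$ of functions $u$ on $D$ such that $u/w_j\in C(\overline{D_j})$ for each $j$. After division by the $w_j$, it has a continuous kernel with respect to a finite measure. Classical Fredholm theory therefore applies.

**Proposition 5.** Suppose $\det(I-K)\ne0$, and put $R(\cdot,y)=(I-K)^{-1}k(\cdot,y)$. There is a system (3), with $\operatorname{rank}A_k\le1$, $\operatorname{tr}A_k=\theta_k$ and $\sum A_k=\mu I$, having the following properties.

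1. The solution $\Psi\sim z^\mu I$ has monodromy (2), and (5) holds.
2. $R(x,y)$ equals the right side of (4) for $y$ in gap $m$. The same holds with $c_l^\circ$ for $y\in D_l$.
3. If $x\in D_j$ and $y$ lies in a gap adjacent to $D_j$, then

$$
R(x,y)=\frac{\operatorname{Im}\operatorname{tr}\big(\Psi(x)\Psi(y)^{-1}\big)}{\pi(y-x)}. \tag{11}
$$

4. If $z_k$ and $z_{k'}$ are the two ends of one component, then

$$
\partial_{z_k}\log\det(I-K)=\sum_{l\ne k}\frac{\operatorname{tr}A_kA_l}{z_k-z_l}-\frac{\theta_k\theta_{k'}}{z_k-z_{k'}}. \tag{12}
$$

*Proof.* **Step 1: the matrix $Y$.** Let $F=(I-K)^{-1}f$, taken componentwise, and set

$$Y(z)=I+\int_D\frac{F(v)g(v)}{v-z}\,dv,\qquad \Psi=YW.$$

Since $g_j=0$ on $D_j$, the column $Y_j=Y\mathbf e_j$ is holomorphic near $\overline{D_j}$. The equation $F=f+KF$ says exactly that $F=w_jY_j$ on $D_j$. By Plemelj's formula, the boundary values from above and below satisfy

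$$
Y_+=Y_-(I+2\pi\mathrm i\,fg)\quad\text{on }D. \tag{13}
$$

Let $g^{(j)}$ be the holomorphic extension of $g|_{D_j}$ to a neighbourhood of $\overline{D_j}$. Put

$$C_j(z)=\int_{D_j}\frac{w_j(v)}{v-z}\,dv,\qquad N_j=Y\,(I-C_j\mathbf e_jg^{(j)}).$$

Then

$$
N_j(z)=I+\int_{D\setminus D_j}\frac{F(v)g(v)}{v-z}\,dv+\int_{D_j}w_j(v)\frac{Y_j(v)g^{(j)}(v)-Y_j(z)g^{(j)}(z)}{v-z}\,dv,
$$

which is holomorphic near $\overline{D_j}$. Since $g^{(j)}\mathbf e_j=0$, we have

$$
Y=N_j\,(I+C_j\mathbf e_jg^{(j)}) \tag{14}
$$

and $\det Y=\det N_j$. Thus $\det Y$ is entire and tends to $1$ at infinity, so $\det Y\equiv1$.

**Step 2: the resolvent.** Fix $z\notin\overline D$ and a row vector $c$. Let $u(x)=cF(x)/(z-x)$. Partial fractions give, for $x\in D_j$,

$$Ku(x)=\frac{w_j(x)\,c\,\big(Y_j(x)-Y_j(z)\big)}{z-x}.$$

Hence $(I-K)u(x)=cY(z)f(x)/(z-x)$. Replacing $c$ by $cY(z)^{-1}$ gives

$$
(I-K)^{-1}\frac{cf}{z-\cdot}=\frac{cY(z)^{-1}F}{z-\cdot}. \tag{15}
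$$

Take $c=g(y)$ and let $z\to y$ from above. The function $cf/(z-\cdot)$ converges in $\mathcal B$, even for $y\in D_l$, because then $g_l(y)=0$. Therefore

$$R(x,y)=\frac{g(y)Y(y)^{-1}F(x)}{y-x}.$$

With (10) and $F=Yf$, this proves assertion 2.

For assertion 3, consider $Y(x)W(x)W(y)^{-1}$. Its $j$-th column is $Y_j(x)W_j(x)/W_j(y)$, with imaginary part $\pi F(x)g_j(y)$. For $l\ne j$, the ratio $W_l(x)/W_l(y)=w_l(x)/w_l(y)$ is real and $\operatorname{Im}Y_l(x)=\pi F(x)g_l(x)$. So the $l$-th column has imaginary part $\pi F(x)g_l(y)$. Since $Y(y)$ is real,

$$\operatorname{Im}\big(\Psi(x)\Psi(y)^{-1}\big)=\pi F(x)g(y)Y(y)^{-1}.$$

Taking the trace gives (11).

**Step 3: the differential equations.** Parametrise each $D_j$ affinely by $(0,1)$. Then $K$, and hence $Y$ and $N_j$, depend analytically on the endpoints. Let $d$ denote the differential in all of $z,z_1,\dots,z_{2n}$. We claim that

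$$
W_j\,d\Big(\frac{C_j}{W_j}\Big)=\kappa_j\,d\log\frac{z-b_j}{z-a_j},\qquad \kappa_j=(\mu+1)\,\mathrm B(p_j+1,q_j+1)\,(b_j-a_j)^\mu . \tag{16}
$$

The ratio $C_j/W_j$ depends only on $(z-a_j)/(b_j-a_j)$, so it suffices to take $D_j=(0,1)$. Expanding the identity

$$\int_0^1\partial_v\Big[\frac{v(v-1)w_j(v)}{v-z}\Big]dv=0$$

gives

$$z(z-1)C_j'-\big(q_j(z-1)+p_jz\big)C_j=(\mu+1)\,\mathrm B(p_j+1,q_j+1).$$

This is (16).

The form $\Omega=d\Psi\,\Psi^{-1}=dY\,Y^{-1}+Y\,dW\,W^{-1}Y^{-1}$ is single-valued and holomorphic in $z$ off $\overline D$. Near $\overline{D_j}$, equation (14) gives

$$\Psi=N_jW\Big(I+\frac{C_j}{W_j}\,\mathbf e_j\,g^{(j)}W\Big).$$

On each half-plane, the row $g^{(j)}W$ is constant in all variables. So (16) yields

$$
\Omega=dN_j\,N_j^{-1}+N_j\Big(dW\,W^{-1}+\kappa_j\,\mathbf e_jg^{(j)}\,d\log\frac{z-b_j}{z-a_j}\Big)N_j^{-1}.
$$

For $k\in\{2j-1,2j\}$ define

$$
A_k=N_j(z_k)\,\mathbf e_j\Big(\theta_k\mathbf e_j^{\mathsf T}+(-1)^k\kappa_jg^{(j)}(z_k)\Big)N_j(z_k)^{-1}. \tag{17}
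$$

This matrix has rank at most one and trace $\theta_k$. Every coefficient of $\Omega-\sum A_k\,d\log(z-z_k)$ is entire in $z$ and vanishes at infinity. Hence

$$d\Psi=\sum_kA_k\,d\log(z-z_k)\;\Psi .$$

The $dz$ component is (3), and its expansion at infinity gives $\sum A_k=\mu I$. Equate the two mixed derivatives in $z$ and $z_k$, multiply by $\Psi^{-1}$, and take the residue at $z_l$. This gives (5).

**Step 4: the monodromy.** By (10) and (13), continuing $\Psi$ down through $D_j$ gives $YWJ$. Here $W$ is continued through $D_j$ and

$$J=I+2\mathrm ie^{-\mathrm i\pi p_j}\mathbf e_jc_j^\circ.$$

Returning through the gap on the right multiplies $W_j$ by $e^{2\pi\mathrm ip_j}$. Returning through the gap on the left multiplies it by $e^{-2\pi\mathrm iq_j}$. Let $\Delta_j(\theta)$ be the identity matrix with its $(j,j)$ entry replaced by $e^{2\pi\mathrm i\theta}$. Then

$$M_{2j}=\Delta_j(p_j)J,\qquad M_{2j-1}=J^{-1}\Delta_j(q_j).$$

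These are the matrices (2). In particular,

$$
M_{2j}M_{2j-1}=\Delta_j(\mu). \tag{18}
$$

**Step 5: the determinant.** First suppose that all exponents exceed $2$. Regard $K$ as acting on continuous functions on fixed, slightly larger intervals, with each $f_j$ extended by zero. The determinant is unchanged, and the kernel is now $C^1$ in the endpoints. If $z_k$ is an end of $D_j$, the derivative of the kernel has rank one:

$$\partial_{z_k}k(x,y)=-\theta_k\frac{f_j(x)g_j(y)}{(x-z_k)(y-z_k)}.$$

Moreover, $Y$ is $C^1$ up to $z_k$ from the adjacent gap. Put $\mathbf r=\mathbf e_j^{\mathsf T}Y(z_k)^{-1}$. From $\Psi=YW$ we get $A_k=\theta_kY_j(z_k)\mathbf r$, and so $\mathbf rA_k=\theta_k\mathbf r$. Jacobi's formula and (15), with $z\to z_k$, give

$$
\partial_{z_k}\log\det(I-K)=\theta_k\int_D\frac{\mathbf rF(v)\,g_j(v)}{(v-z_k)^2}\,dv=\theta_k\,\mathbf rY_j'(z_k).
$$

The $j$-th column of (3) reads

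$$Y_j'+\Big(\frac{\theta_k}{z-z_k}+\frac{\theta_{k'}}{z-z_{k'}}\Big)Y_j=\sum_l\frac{A_lY_j}{z-z_l}.$$

Multiply on the left by $\theta_k\mathbf r$. The terms with denominator $z-z_k$ cancel, and setting $z=z_k$ gives (12).

By Fredholm's formulas, $\det(I-K)$ and $\det(I-K)(I-K)^{-1}$, transported to $C(\overline D)$, are analytic in the exponents and endpoints. After multiplication by a power of the determinant, (12) is therefore an identity between analytic functions on the convex set of allowed exponents. It holds on an open subset, hence everywhere. ∎

## 3. Proof of Theorem 1

Take $p_j=p$ and $q_j=q$. Start from $x\in D$ and record the position of $X$ each time it leaves its current component. By (1) and the strong Markov property, this walk has transition density $k$ until it leaves $D$.

The function $K1$ is continuous on $\overline D$, vanishes at the endpoints, and is less than $1$ in $D$. So $\sup K1<1$. Elements of $\mathcal B$ are bounded, so $I-K$ is injective and $\det(I-K)\ne0$. Moreover, $R=\sum_{m\ge0}K^mk$.

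Thus $R(x,\cdot)$ is $H_D(x,\cdot)$ outside $D$. Inside $D$ it is the expected density of the later positions of the walk. Proposition 5 gives (b), (d) and existence in (a). Splitting the occupation measure at the steps of the walk gives the formula for $G_D$. By (1), the same splitting shows that the mean time in $D_l$ is $F_l(x)/\Gamma(1+\alpha)$. This proves (c).

For uniqueness in (a), let $\widetilde\Psi$ come from another such system. Then $\widetilde\Psi\Psi^{-1}$ is single-valued. The residues at $z_k$ are diagonalisable with eigenvalues in $\{0,\theta_k\}$, and $0<\theta_k<1$. Hence $\widetilde\Psi=O(1)$ and $\Psi^{-1}=O(|z-z_k|^{-\theta_k})$ near $z_k$. The singularities of $\widetilde\Psi\Psi^{-1}$ are therefore removable, and Liouville's theorem gives $\widetilde\Psi=\Psi$.

For (e), let $\iota(x)=-1/x$, and let $J$ be a component of $\mathbb R\setminus E$. Substituting $\iota x-\iota y=(x-y)/(xy)$ in (1) gives

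$$H_J(x,y)=\frac{h(x)}{y^2h(y)}H_{\iota J}(\iota x,\iota y).$$

The sines in $h$ account for the reversal of order when $xy<0$. This relation passes term by term to the series for the two walks.

The walk in $\mathbb R\setminus E$ makes finitely many steps in finite time, because changing component requires a jump across an interval of $E$. Its series therefore sums to $H_{\mathbb R\setminus E}$.

An infinite walk in $D'\setminus\{0\}$ eventually alternates between the two components adjacent to $0$. By quasi-left-continuity, $X$ then hits $0$ at the limiting time. So the second series gives the exit law of $D'\setminus\{0\}$ away from $0$. By the strong Markov property, its density is

$$H_{D'}(\iota x,\cdot)-\varpi(x)H_{D'}(0,\cdot),$$

where $\varpi(x)$ is the probability of hitting $0$ from $\iota x$ before $T_{D'}$. For $\alpha\le1$, points are polar and $\varpi=0$. For $\alpha>1$, the process hits $E$ almost surely, which determines $\varpi$. ∎

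Since $F=\sum_m K^mf$, formula (17) also computes the $A_k$ from geometrically convergent series of explicit integrals.

## 4. Proof of Theorem 2(a) and (b)

Take $n=2$ and $(\theta_1,\theta_2,\theta_3,\theta_4)=(\nu,\beta,\gamma,\delta)$, so that $\mu=\sigma-1$.

### 4.1 Normal form

Let $\chi$ be the Möbius map sending $z_1,z_3,z_4$ to $0,1,\infty$. Put $t=\chi(z_2)$ and $\omega(x)=(x-z_1)^\nu(z_4-x)^{\beta-1}$. On $(z_1,z_4)$, up to positive constants,

$$
w_1=(z_4-x)\,\omega\,|\chi-t|^\beta,\qquad w_2=(z_4-x)\,\omega\,\chi^{-\nu}|\chi-1|^\gamma. \tag{19}
$$

Also,

$$
\frac{z_4-x}{z_4-y}\,\frac{1}{y-x}=\frac{\chi'(y)}{\chi(y)-\chi(x)}. \tag{20}
$$

Therefore $k(x,y)=\frac{\omega(x)}{\omega(y)}\,\mathsf k(\chi(x),\chi(y))\,\chi'(y)$, where

$$
\mathsf k(x,y)=\begin{cases}\dfrac{\sin\pi\beta}\pi\Big(\dfrac{t-x}{y-t}\Big)^\beta\dfrac1{y-x},&0<x<t<y,\\[3mm]
\dfrac{\sin\pi\gamma}\pi\Big(\dfrac{x-1}{1-y}\Big)^\gamma\Big(\dfrac yx\Big)^\nu\dfrac1{x-y},&0<y<1<x,\end{cases} \tag{21}
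$$

and $\mathsf k=0$ otherwise.

### 4.2 The determinant is the series (6)

Define

$$
S_1\psi(y)=\frac{1}{y^{\nu}(y-t)^{\beta}}\int_0^t\frac{x^\nu(t-x)^\beta\psi(x)}{y-x}\,dx,\qquad
S_2\phi(x)=\frac1{(1-x)^{\gamma}}\int_1^\infty\frac{(y-1)^\gamma\phi(y)}{y-x}\,dy .
$$

Odd powers of $K$ have trace zero. Comparing the cyclic integrals, using (21), gives $\operatorname{tr}K^{2m}=2\operatorname{tr}(\lambda S_2S_1)^m$. Hence $\det(I-K)=\det(I-\lambda S_2S_1)$.

Euler's transformation ${}_2F_1(1,z-\gamma;z+1;x)=(1-x)^\gamma\,{}_2F_1(z,1+\gamma;z+1;x)$ can be written

$$
(1-x)^{-\gamma}\sum_{m\ge0}\mathrm B(\gamma+1,z-\gamma+m)\,x^m=\frac{\Gamma(z-\gamma)}{\Gamma(z)}\sum_{i\ge0}\frac{\Gamma(1+\gamma+i)}{i!\,(z+i)}\,x^i, \tag{22}
$$

for $z>\max(\gamma,0)$. Expanding $1/(y-x)$ shows that the left side is $S_2$ applied to $y^{-z}$. Similarly, $S_1$ applied to $x^i$ equals $t^i(t/y)^\sigma$ times the left side with $(\gamma,z,x)$ replaced by $(\beta,i+\sigma,t/y)$.

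Put

$$u_i=(U_it^{i+\sigma/2})^{1/2},\qquad v_j=(V_jt^{j+\sigma/2})^{1/2},\qquad L_{ij}=\frac{u_iv_j}{i+j+\sigma},$$

$$\psi_i(x)=\frac{\Gamma(1+\gamma+i)}{i!\,u_i}\,x^i,\qquad \phi_j(y)=\frac{\Gamma(1+\beta+j)}{j!\,v_j}\,t^{j+\sigma/2}y^{-j-\sigma}.$$

Then (22) becomes

$$
S_1\psi_i=\sum_jL_{ij}\phi_j,\qquad S_2\phi_j=\sum_iL_{ij}\psi_i. \tag{23}
$$

All terms are positive. The matrix $L$ is Hilbert–Schmidt, since $U_i$ and $V_j$ grow at most polynomially.

The kernel of $S_2S_1$ with respect to the measure $x^\nu(t-x)^\beta dx$ is holomorphic in the unit bidisc. Its Taylor series in the first variable thus converges uniformly on $[0,t]^2$. Truncating it at degree $N$ gives an operator with range in the span of $\psi_0,\dots,\psi_N$. By (23), its matrix on that span is the corresponding corner of $LL^{\mathsf T}$. Letting $N\to\infty$,

$$
\det(I-K)=\det(I-\lambda LL^{\mathsf T})=\sum_{|\mathcal I|=|\mathcal J|}(-\lambda)^{|\mathcal I|}(\det L_{\mathcal I\mathcal J})^2=\tau(t). \tag{24}
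$$

The last two equalities use the Cauchy–Binet formula and Cauchy's determinant. The sum of absolute values is $\det(I+|\lambda|LL^{\mathsf T})<\infty$.

### 4.3 Painlevé VI

Assume $\tau(t)\neq0$, and put $B_k=A_k-\frac12\theta_kI$. These matrices are traceless and satisfy $\operatorname{tr}B_k^2=\theta_k^2/2$ and $\sum_{k=1}^4B_k=0$. Set

$$P=\operatorname{tr}B_1B_2,\qquad Q=\operatorname{tr}B_2B_3,\qquad \Theta=\operatorname{tr}B_1[B_2,B_3].$$

Vary only $z_2$, so that

$$d\log t=d\log\frac{z_2-z_1}{z_4-z_2},\qquad d\log(1-t)=d\log\frac{z_3-z_2}{z_4-z_2}.$$

In (12) with $k=2$, the numerators sum to $\mu\beta-\beta^2-\nu\beta=0$. Therefore

$$\frac{\tau'}\tau=\frac{P-\nu\beta/2}t+\frac{Q+\beta\gamma/2}{t-1},$$

that is, $\zeta=(t-1)P+tQ$.

Up to a simultaneous conjugation, which does not affect traces, (5) reads

$$\dot B_1=\frac{[B_2,B_1]}t,\qquad \dot B_3=\frac{[B_2,B_3]}{t-1},\qquad \dot B_2=-\dot B_1-\dot B_3 .$$

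It follows that $\dot P=\Theta/(1-t)$ and $\dot Q=\Theta/t$. Thus $\zeta'=P+Q$ and $t(1-t)\zeta''=\Theta$. Solving for $P$ and $Q$, and using $\operatorname{tr}(B_1+B_2+B_3)^2=\delta^2/2$, gives (7).

Any three traceless $2\times2$ matrices satisfy $\Theta^2=-2\det(\operatorname{tr}B_kB_l)$. Indeed, under a linear change of the triple both sides are multiplied by the squared determinant, and they agree for the Pauli matrices. This gives the Painlevé equation.

The relations $B_kB_l+B_lB_k=\operatorname{tr}(B_kB_l)I$ show that the trace of every word in $B_1,B_2,B_3$ is a polynomial in the quantities (7). By the Picard series, (7) therefore determines the trace of the transport matrix of (8) along any path. So (9) does not depend on the choice of matrices.

### 4.4 The kernel $\mathcal H$

Since $\sum B_k=0$, the matrix $(W_1W_2)^{-1/2}\Psi$, written in the variable $\chi$, solves (8). By (19), $(W_1W_2)^{1/2}$ is a constant multiple of $(z_4-x)\,\omega\,\Lambda(\chi)$. Equations (11) and (20) now give, for $y\in(z_2,z_3)$,

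$$
R(x,y)=\frac{\omega(x)}{\omega(y)}\,\mathcal H\big(t;\chi(x),\chi(y)\big)\,\chi'(y). \tag{25}
$$

For $(\nu,\beta,\gamma)=(q,p,q)$, Section 3 shows that $\tau\ne0$ and $R=H_D$. Since $\tau(0+)=1$, we have $\tau>0$. This proves (a) and (b), apart from the positivity of $\tau$ in case (c), which is shown in §5.

We record one more consequence.

**Lemma 6.** Suppose $\tau(t)\ne0$ and $t<y<1$. Then $\mathcal H(t;\cdot,y)$ is the only function $u$ on $(0,t)\cup(1,\infty)$ that satisfies

$$u(x)=\mathsf k(x,y)+\int_{(0,t)\cup(1,\infty)}\mathsf k(x,v)u(v)\,dv$$

with absolutely convergent integrals.

*Proof.* Transfer the equation to $D$ by §4.1. For fixed $x$, the function $|k(x,\cdot)|$ is bounded away from zero on the other component. So absolute convergence makes $u$ integrable on $D$. Then $Ku\in\mathcal B$, hence $u\in\mathcal B$, where $I-K$ is invertible. Now use (25). ∎

## 5. Proof of Theorem 2(c)

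We use three classical facts [Ri, BGR]. First, put

$$
P_{\beta,\varrho}(\xi,\eta)=\frac{\Gamma(d/2)\sin\pi\beta}{\pi^{d/2+1}}\left|\frac{|\xi|^2-\varrho^2}{|\eta|^2-\varrho^2}\right|^\beta|\xi-\eta|^{-d}.
$$

Starting from $\xi$ on either side of the sphere of radius $\varrho$, the first position on the other side has density $P_{s,\varrho}(\xi,\cdot)$. Second, the equilibrium density of $\mathbb B_\varrho$ is proportional to $(\varrho^2-|\xi|^2)^{-s}$. Third, when $|\xi|^2=y>1$, the probability of never hitting $\mathbb B_1$ is

$$
\operatorname{esc}(y)=\frac{\Gamma(d/2)}{\Gamma(s)\Gamma(d/2-s)}\int_1^y(v-1)^{s-1}v^{-d/2}\,dv. \tag{26}
$$

In particular, by scaling,

$$
\sup_{|\xi|\ge1}\mathbb P_\xi[X\text{ hits }\mathbb B_r]<1. \tag{27}
$$

**One equation for both problems.** Let $O=\mathbb R^d\setminus\overline{\mathcal A}$. For $\xi\in O$, let $\varrho\in\{r,1\}$ be the radius of the sphere bounding its component. Put $\mathbf k_\beta(\xi,\eta)=P_{\beta,\varrho}(\xi,\eta)$ when $\eta$ is on the other side of that sphere, and $\mathbf k_\beta=0$ otherwise. For $\eta\in\mathcal A$, consider

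$$
u(\xi,\eta)=\mathbf k_\beta(\xi,\eta)+\int_O\mathbf k_\beta(\xi,\xi')\,u(\xi',\eta)\,d\xi'. \tag{28}
$$

For $\beta=s$, the kernel $u=H_O$ satisfies (28), by conditioning on the first step of the walk between components. It is bounded in $\xi$, by (27).

For $\beta=-s$, note that $P_{s,\varrho}(\eta,\xi)=-P_{-s,\varrho}(\xi,\eta)$. So $-\mathbf k_{-s}(\xi,\eta)$ is the density at $\xi$ of the first entrance into the component of $\xi$, starting from $\eta$. This entrance occurs either at $T_{\mathcal A}$ or after an exit into the other component. Hence

$$-\mathbf k_{-s}(\xi,\eta)=H_{\mathcal A}(\eta,\xi)-\int_OH_{\mathcal A}(\eta,\xi')\,\mathbf k_{-s}(\xi,\xi')\,d\xi'.$$

Thus $u(\xi,\eta)=-H_{\mathcal A}(\eta,\xi)$ satisfies (28).

In both cases, the density in the arrival point is an integral of $P_{s,\varrho}$ against finite signed measures supported away from that point. It is therefore smooth, and its expansion in spherical harmonics converges.

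**Separation of angles.** Put $x=|\xi|^2$, $y=|\eta|^2$ and $t=r^2$. Write each rotation-invariant kernel as

$$u(\xi,\eta)=\frac{\Gamma(d/2)}{\pi^{d/2}}\,y^{1-d/2}\sum_\ell(x/y)^{\ell/2}\,u_\ell(x,y)\,Z_\ell .$$

Composition of kernels becomes composition of the $u_\ell$ with respect to Lebesgue measure. For kernels of constant sign, $|u_\ell|\le(y/x)^{\ell/2}|u_0|$, so absolute convergence is preserved. The expansion of the classical Poisson kernel reads

$$|\xi-\eta|^{-d}=\frac{\max(x,y)^{1-d/2}}{|x-y|}\sum_\ell\Big(\frac{\min(x,y)}{\max(x,y)}\Big)^{\ell/2}Z_\ell .$$

It shows that $(\mathbf k_\beta)_\ell$ is exactly the kernel (21), with $\gamma=\beta$ and $\nu=\ell+d/2-1$. By Lemma 6, it remains to show that $\tau_{\nu,\pm s,\pm s}(t)\neq0$.

**Nonvanishing.** Replacing $d$ by $d+2\ell$, we may take $\ell=0$. Put $c=\sin(\pi s)/\pi$, so that $\lambda=c^2$. The radial kernels just computed give the operators of §4.2 the following meanings.

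- For $\beta=\gamma=s$, they act on densities with respect to $x^\nu dx$. The operator $cS_1$ sends a distribution on $\mathbb B_r$ to its exit distribution from $\mathbb B_r$, restricted to $\{|\xi|>1\}$. The operator $cS_2$ sends a distribution on $\{|\xi|>1\}$ to its entrance distribution in $\mathbb B_1$, restricted to $\mathbb B_r$.
- For $\beta=\gamma=-s$, they act on radial functions. The operator $cS_1$ is the hitting operator of $\mathbb B_r$, and $cS_2$ is that of $\{|\xi|\ge1\}$.

By (27), $\lambda S_2S_1$ is a strict contraction of $L^1((0,t),x^\nu dx)$ in the first case and of $L^\infty(0,t)$ in the second. So it has no nonzero continuous fixed point, and $\tau(t)\ne0$. Since $\tau(0+)=1$, we get $\tau>0$. ∎

## 6. Proof of Theorem 3

Let $\nu=d/2-1$ and $\beta=\gamma=\pm s$. Then $u_i=v_i$, so $L$ is symmetric. The number $\lambda\|L\|^2$ is an eigenvalue of $\lambda L^2$, is continuous in $t$, and tends to $0$ with $t$. Since $\tau$ never vanishes, $\lambda\|L\|^2<1$.

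For $0<\kappa\le\sigma$, put

$$\rho_i=\frac{i+\sigma-\kappa}{i+\kappa},\qquad \mathbf m_i=\frac{u_i}{i+\kappa},\qquad \rho=\operatorname{diag}(\rho_i).$$

Direct calculation gives $\rho L\rho=L+(\sigma-2\kappa)\mathbf m\mathbf m^{\mathsf T}$. Let $\tilde\tau$ be the series (6) with $U_i=V_i$ replaced by $\rho_iU_i$. By (24), $\tilde\tau=\det(I-\lambda L\rho L\rho)$. The determinant formula for a rank-one perturbation yields

$$
\frac{\tilde\tau}\tau=1-(\sigma-2\kappa)\,\lambda\,\mathbf m^{\mathsf T}L(I-\lambda L^2)^{-1}\mathbf m. \tag{29}
$$

**The shell.** Take $\beta=\gamma=\kappa=s$. Then

$$\rho_iU_i=\frac{\Gamma(s+i)\Gamma(2+\nu+i)}{i!\,\Gamma(\sigma+i)},$$

so $\tilde\tau=\tau_{\nu+1,s-1,s-1}$.

By symmetry of the potential kernel, $\operatorname{Cap}\overline{\mathcal A}/\operatorname{Cap}\mathbb B_1$ is the probability of hitting $\overline{\mathcal A}$ when $X$ starts from the normalised equilibrium measure of $\mathbb B_1$. With respect to $x^\nu dx$, this measure has density

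$$\frac{(1-x)^{-s}}{\mathrm B(\nu+1,1-s)}=\frac{1}{\Gamma(s)\,\mathrm B(\nu+1,1-s)}\sum_i\mathbf m_i\psi_i(x).$$

Integration by parts, using (26) and $d/2-s=\sigma-2s$, gives

$$\int_1^\infty\phi_j(y)\operatorname{esc}(y)\,y^\nu\,dy=\frac{\Gamma(\nu+1)}{\Gamma(\sigma-2s)}\,\mathbf m_j .$$

To avoid the shell, $X$ must start in the hole, jump across the shell an odd number of times, and then never return to $\mathbb B_1$. By (23), this has probability

$$
\frac{\Gamma(\nu+1)}{\Gamma(s)\,\mathrm B(\nu+1,1-s)\,\Gamma(\sigma-2s)}\sum_{m\ge0}\mathbf m^{\mathsf T}(cL)^{2m+1}\mathbf m .
$$

The prefactor equals $(\sigma-2s)c$. By (29), the probability is $1-\tilde\tau/\tau$. This proves the first formula.

**The condenser.** Take $\beta=\gamma=-s$ and $\kappa=\sigma$. Then $\rho_0=0$ and

$$\rho_{i+1}U_{i+1}=\frac{\Gamma(2-s+i)\Gamma(2+\nu+i)}{i!\,\Gamma(\sigma+2+i)}.$$

Shifting all indices by one shows that $\tilde\tau=\tau_{\nu+1,1-s,1-s}$. Here $\mathbf m_i=L_{i0}/u_0$ and $L_{00}=u_0^2/\sigma$, so (29) becomes

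$$
\frac{\tilde\tau}\tau=\frac{\big(L(I-\lambda L^2)^{-1}\big)_{00}}{L_{00}}. \tag{30}
$$

Let $P_{\rm in}$ and $P_{\rm out}$ be the hitting operators of $\mathbb B_r$ and $\{|\xi|\ge1\}$. Let $\mathcal U$ be the potential operator, and $\varepsilon$ the equilibrium measure of $\mathbb B_r$. Following [CG], put

$$\varepsilon^*=\sum_{m\ge0}\varepsilon\,(P_{\rm out}P_{\rm in})^m.$$

This measure is finite by (27). Hunt's switching identity gives

$$\mathcal U\varepsilon^*=\mathcal U\varepsilon+P_{\rm in}P_{\rm out}\,\mathcal U\varepsilon^*.$$

So the Green potential $\mathcal U\varepsilon^*-P_{\rm out}\,\mathcal U\varepsilon^*$ equals $1$ on $\mathbb B_r$. The condenser capacity is therefore the mass of $\varepsilon^*$.

On radial functions, $P_{\rm out}P_{\rm in}=\lambda S_2S_1$. The function $\psi_0$ is constant, and

$$\int_0^t\psi_i(x)\,x^\nu(t-x)^{-s}\,dx=\Gamma(1-s)\,t^{\sigma/2}\,\frac{L_{0i}}{u_0} .$$

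By (23), the ratio of the masses of $\varepsilon^*$ and $\varepsilon$ is $\sum_m\big(L(\lambda L^2)^m\big)_{00}/L_{00}$. This equals (30). ∎

## 7. Proof of Theorem 4

The local monodromies of (8) are $\widehat M_k=e^{-\mathrm i\pi\theta_k}M_k\in SL_2(\mathbb C)$. By (2) and (18),

$$
M_2=\begin{pmatrix}e^{2\pi\mathrm i\beta}&-2\mathrm ie^{\mathrm i\pi(\beta+\mu)}\sin\pi\gamma\\0&1\end{pmatrix},\qquad
M_3=\begin{pmatrix}1&0\\-2\mathrm ie^{-\mathrm i\pi\delta}\sin\pi\beta&e^{2\pi\mathrm i\gamma}\end{pmatrix},
$$

$$\Delta:=M_2M_1=\operatorname{diag}(e^{2\pi\mathrm i\sigma},1),\qquad M_4M_3=\operatorname{diag}(1,e^{2\pi\mathrm i\sigma}).$$

None of the $M_k$ is diagonal, so none is scalar. Since $\sigma\notin\mathbb Z$, a line invariant under $\Delta$ is a coordinate axis. Neither axis is preserved by both $M_2$ and $M_3$. So the monodromy is irreducible.

Suppose that $\zeta$ is algebraic. Solutions of the Schlesinger equations continue meromorphically along every path in $\mathbb C\setminus\{0,1\}$ [M]. Continuation along closed paths acts on the monodromy as the pure mapping class group of the four-punctured sphere [IIS]. By §4.3, at a generic $t$ the values $\zeta,\zeta',\zeta''$ determine the trace of the monodromy along every loop. Since $\zeta$ has finitely many branches, each such trace takes finitely many values under the mapping class group.

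Take the simple closed curve around $z_2,z_3$ and apply one Dehn twist about the curve around $z_1,z_2$. For one direction of the twist, the resulting simple curve $\mathcal C$ has monodromy $N=\Delta\widehat M_2\Delta^{-1}\widehat M_3$, up to conjugacy. Its trace is

$$\operatorname{tr}N=2\cos\pi(\beta-\gamma)-4e^{2\pi\mathrm i\sigma}\sin\pi\beta\,\sin\pi\gamma .$$

If $2\sigma\notin\mathbb Z$, this is not real. Otherwise $\beta=\gamma$ and $e^{2\pi\mathrm i\sigma}=-1$, so it equals $2+4\sin^2\pi\beta>2$. In either case, in a suitable basis, $N=\operatorname{diag}(\varrho,\varrho^{-1})$ with $|\varrho|\ne1$.

The two sides of $\mathcal C$ have monodromy groups $\Gamma_1$ and $\Gamma_2$, which together generate the whole group. For $E\in\Gamma_1$ and $E'\in\Gamma_2$, powers of the Dehn twist about $\mathcal C$ turn $\operatorname{tr}EE'$ into

$$\operatorname{tr}(N^mEN^{-m}E')=E_{11}E'_{11}+E_{22}E'_{22}+\varrho^{2m}E_{12}E'_{21}+\varrho^{-2m}E_{21}E'_{12}.$$

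Finiteness forces $E_{12}E'_{21}=E_{21}E'_{12}=0$ for all such $E$ and $E'$. Hence both groups are upper triangular, or both are lower triangular, or one of them is diagonal.

The first two cases contradict irreducibility. In the third, $N$ is a product of two diagonal matrices conjugate to local monodromies. Their eigenvalues have modulus one, which contradicts $|\varrho|\ne1$. So $\zeta$ is not algebraic. ∎
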